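\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\mib}{\operatorname{mib}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\G}{\Gamma}
\newcommand{\vp}{\varphi}
\newcommand{\sm}{\setminus}

\begin{document}

\title{The number of maximal induced bipartite subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a graph on $n$ vertices has at most
\[(9/5)^n\]
maximal induced bipartite subgraphs. The previous bound, $O(12^{n/4})$ with $12^{1/4}\approx 1.861$, was proved by Byskov, Madsen and Skjernaa in 2005.

The older argument counts $2$-colored subgraphs, and for that count it is tight. We work instead in a class of constraint systems in which a vertex can be placed in the subgraph without being given a color.
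\end{abstract}

\maketitle

\section{Introduction}

\subsection{Theorems and definitions}

Our main result is an exponential improvement of a theorem of Byskov, Madsen and Skjernaa \cite{BMS}. Write $\mib(G)$ for the number of inclusion-maximal sets $S\subseteq V(G)$ for which $G[S]$ is bipartite. The complements of these sets are the minimal odd cycle transversals of $G$.

\begin{thm}\label{thm:main}
For every graph $G$ on $n$ vertices,
\[\mib(G)\le (9/5)^n.\]
\end{thm}

\noindent
The bound in \cite{BMS} is $O(12^{n/4})$. The problem of improving it was recently taken up by Hartel, Picasarri-Arrieta and Rautenbach \cite{HPR}, who obtained $O((12-\nu)^{n/4})$, for some $\nu>0$, when $G$ is $K_4$-free. To our knowledge no improvement was known for general graphs. Since $(9/5)^4<10.5$, Theorem~\ref{thm:main} gives $\nu=3/2$ with no assumption on $G$.

The model for such results is the theorem of Moon and Moser \cite{MM} that an $n$-vertex graph has at most $3^{n/3}$ maximal independent sets. That bound is sharp, whereas we do not determine the true growth rate of $\max_G\mib(G)$. The best lower bound we know is $105^{1/10}\approx1.593$, from \cite{BMS}; the example is recalled at the end of this section.

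It helps to see where $12^{n/4}$ comes from. Every maximal bipartite set can be written as $A\cup B$, with $A$ a maximal independent set of $G$ and $B$ a maximal independent set of $G-A$, and \cite{BMS} counts such pairs. A disjoint union of $K_4$'s has $12^{n/4}$ pairs, though only $6^{n/4}$ maximal bipartite sets. So a better bound has to identify different colorings of the same set.

We do this by proving a more general statement. In it some vertices have only one color available, and these receive a smaller weight. Constraints may require agreement as well as disagreement, which lets us remove a vertex known to lie in $S$ without deciding its color. We then study a smallest counterexample. Step 1 (Lemma~\ref{lem:1}) shows that it has one-color vertices and that each of them has two or three conflicts. Step 2 (Lemma~\ref{lem:2}) rules out two conflicts, and Step 3 (Lemma~\ref{lem:3}) rules out three.

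\medskip\noindent
\textit{Definitions.}
A \emph{system} $\G$ has a finite set $V$ of \emph{vertices}, and pairwise disjoint sets $L(v)$ $(v\in V)$, each consisting of one or two \emph{states}. A vertex $v$ and its states are \emph{fixed} if $|L(v)|=1$, and \emph{free} if $|L(v)|=2$. For a free state $s$, we write $\bar s$ for the other state of the same vertex. The system also has a simple graph on the set of all states, whose edges, written $s\sim t$, are called \emph{conflicts}. We require that no conflict joins two states of one vertex, and that
\begin{equation}\label{sym}
s\sim t\iff \bar s\sim\bar t\qquad\text{for all free states } s,t.
\end{equation}

Let $N(s)=\{t:t\sim s\}$ and $d(s)=|N(s)|$. The \emph{type} of $s$ is $(j,k)$ if $N(s)$ consists of $j$ fixed and $k$ free states. By \eqref{sym}, the two states of a free vertex $v$ have the same $k$, which we denote by $k(v)$.

A \emph{labeling} of $S\subseteq V$ is a conflict-free set consisting of one state of each vertex of $S$. We call $S$ \emph{feasible} if it has a labeling, and write $\cM(\G)$ for the family of inclusion-maximal feasible sets. Note that $\cM(\G)$ consists of vertex sets, not labelings.

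Throughout,
\[a=22/15\qquad\text{and}\qquad b=9/5.\]
The \emph{weight} $w(v)$ is $a$ if $v$ is fixed and $b$ if $v$ is free, and $W(\G)=\prod_{v\in V}w(v)$.

\begin{thm}\label{thm:sys}
For every system $\G$, $\ |\cM(\G)|\le W(\G)$.
\end{thm}

For Theorem~\ref{thm:main}, give each $v\in V(G)$ the states $(v,0)$ and $(v,1)$, and let $(u,c)\sim(v,c)$ whenever $uv\in E(G)$ and $c\in\{0,1\}$. The feasible sets are then exactly those inducing bipartite subgraphs, and $W=b^n$. If we also allow edges $uv$ with conflicts $(u,c)\sim(v,1-c)$, we get the same bound for the maximal balanced induced subgraphs of a signed graph.

Call a system \emph{critical} if it violates Theorem~\ref{thm:sys} and has as few states as possible. The three steps are as follows.

\begin{lem}\label{lem:1}
In a critical system:
\begin{enumerate}
\item[(a)] every state $s$ has $d(s)\ge2$;
\item[(b)] every fixed state has type $(1,1)$, $(0,2)$ or $(0,3)$, and its neighbors belong to distinct vertices;
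\item[(c)] a free state of type $(j,k)$ has $j\le2$, and has $j\le1$ if $k\ge2$;
\item[(d)] some vertex is fixed.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:2}
A critical system has no fixed state of type $(1,1)$ or $(0,2)$.
\end{lem}

\begin{lem}\label{lem:3}
A critical system has no fixed state of type $(0,3)$.
\end{lem}

\noindent
Together these say that there is no critical system, which is Theorem~\ref{thm:sys}.

\medskip\noindent
\textit{Outline.}
Section~\ref{sec:tools} describes the operations we perform on systems. Section~\ref{sec:branch} turns them into counting inequalities and identifies some configurations that force $|\cM(\G)|$ below $W(\G)$ by a constant factor. The three lemmas are then proved in Sections~\ref{sec:1}--\ref{sec:3}.

The proof is self-contained, but several of its ingredients are borrowed. Branching over a closed neighborhood is the standard route to the Moon--Moser bound (see \cite{Wood}). Unequal vertex weights belong to the ``measure and conquer'' method \cite{FGK}, which was used in \cite{FGPR} to count maximal induced forests. Eliminating a two-state variable is a form of resolution; Beigel and Eppstein \cite{BE} use it, along with weights depending on list sizes, in their $3$-coloring algorithm. What matters here is that elimination preserves both maximality and the symmetry \eqref{sym}.

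Here, finally, is the example behind the lower bound.

\begin{prop}[\cite{BMS}]
If $10$ divides $n$, then some $n$-vertex graph $G$ has $\mib(G)=105^{n/10}$.
\end{prop}

\begin{proof}
Since $\mib$ is multiplicative over components, we may take $n=10$. Arrange five pairs of vertices in a cycle, and let the union of any two consecutive pairs be a clique. The maximal bipartite sets containing no whole pair are the transversals of four pairs, and there are $5\cdot2^4=80$ of them. A maximal bipartite set containing a whole pair misses the two neighboring pairs and contains any two of the remaining four vertices. This gives $20$ sets with one whole pair and $5$ with two.
\end{proof}

\section{Tools}\label{sec:tools}

\subsection{More definitions}

Set
\[x=a/b=22/27\qquad\text{and}\qquad y=1/a=15/22.\]
The weight of a system is multiplied by $x$ when a free vertex becomes fixed, by $y$ when a fixed vertex is removed, and by $xy=1/b$ when a free vertex is removed. Note that $y<x<1$. All numerical inequalities below can be checked from the following upper bounds.
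\[
\begin{array}{llll}
y\le .6819, & xy\le .5556, & y^2\le .4649, & x^2y\le .4527,\\[2pt]
x^4\le .4408, & xy^2\le .3788, & x^3y\le .3689, & y^3\le .3170,\\[2pt]
x^2y^2\le .3087, & xy^3\le .2583, & x^3y^2\le .2515, & y^4\le .2162,\\[2pt]
x^2y^3\le .2105, & x^4y^2\le .2050, & x^3y^3\le .1715, & x^2y^4\le .1435.
\end{array}
\]

For a set $X$ consisting of $j$ fixed and $k$ free states, let $\rho(X)=y^jx^k$. The \emph{share} of a family $\mathcal F\subseteq\cM(\G)$ is $|\mathcal F|/W(\G)$, and we put
\[\vp(\G)=|\cM(\G)|/W(\G).\]
So Theorem~\ref{thm:sys} says that $\vp\le 1$. The system with no vertices has $\vp=1$.

\subsection{Deleting states}

For a set $X$ of states, $\G-X$ is obtained by deleting the states in $X$ and then any vertices left without states. A vertex that is free in $\G-X$ was free in $\G$, so \eqref{sym} still holds and $\G-X$ is a system. Since $xy\le x^2$,
\begin{equation}\label{rho}
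W(\G-X)\le\rho(X)W(\G).
\end{equation}

\begin{prop}\label{prop:del}
Suppose $S\in\cM(\G)$ has a labeling $\lambda$ disjoint from $X$. Then
\begin{enumerate}
\item[(a)] $S\in\cM(\G-X)$;
\item[(b)] if $s\in\lambda\cap L(v)$, then $S\sm\{v\}\in\cM\big(\G-(X\cup N(s)\cup L(v))\big)$.
\end{enumerate}
\end{prop}

\begin{proof}
Feasibility is shown by $\lambda$ in (a) and by $\lambda\sm\{s\}$ in (b). In (a), a larger feasible set would also be feasible in $\G$. In (b), we could add $s$ to a labeling of a larger feasible set and obtain a labeling in $\G$ of a proper superset of $S$.
\end{proof}

\subsection{Eliminating vertices}

\begin{prop}\label{prop:elim}
For each $v\in V$ there is a system $\G_v$, obtained from $\G-L(v)$ by deleting states and adding conflicts, such that for all $T\subseteq V\sm\{v\}$,
\[T\text{ is a feasible set of }\G_v\iff T\cup\{v\}\text{ is a feasible set of }\G.\]
\end{prop}

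\begin{proof}
If $L(v)=\{s\}$, take $\G_v=\G-(N(s)\cup\{s\})$.

Suppose $L(v)=\{s,\bar s\}$. Add a conflict between $t$ and $t'$ whenever $t\in N(s)$ and $t'\in N(\bar s)$ belong to different vertices. Then delete $L(v)$ and $N(s)\cap N(\bar s)$. If such $t,t'$ are both free, then $\bar t\in N(\bar s)$ and $\bar t'\in N(s)$, so $\bar t$ and $\bar t'$ have also been joined. Thus \eqref{sym} is preserved.

A labeling of $T$ in $\G$ fails to extend to $v$ exactly when it meets both $N(s)$ and $N(\bar s)$. This happens exactly when it contains a state of $N(s)\cap N(\bar s)$ or a pair $t,t'$ as above. So the labelings of $T$ in $\G_v$ are precisely its labelings in $\G$ that extend to $v$.
\end{proof}

\begin{cor}\label{cor:elim}
Let $A,B\subseteq V$ be disjoint, with $A\cup B\neq\emptyset$. There is a system $\G'$ with fewer states than $\G$ such that
\[|\{S\in\cM(\G):A\subseteq S,\ S\cap B=\emptyset\}|\le|\cM(\G')|\]
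and $W(\G')\le W(\G)\prod_{v\in A\cup B}w(v)^{-1}$.
\end{cor}

\begin{proof}
If there is no such $S$, take $\G'$ to have no vertices. Otherwise, delete all states of the vertices in $B$; each $S$ in question remains maximal by Proposition~\ref{prop:del}(a). Next apply Proposition~\ref{prop:elim} to the vertices of $A$, one at a time. If $S$ is maximal and contains $v$, then $S\sm\{v\}$ is maximal after $v$ is eliminated. So $S\mapsto S\sm A$ is an injection into $\cM(\G')$, where $\G'$ is the final system. All vertices of $A\cup B$ have been removed, and no other vertex has gained weight.
\end{proof}

\section{Branching}\label{sec:branch}

Say $\G$ is \emph{admissible} if every system with fewer states has $\vp\le1$. Critical systems are admissible, and so is every system with fewer states than an admissible one. In this section $\G$ is admissible. The \emph{cost} of a system $\G'$ derived from $\G$ is $W(\G')/W(\G)$.

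We use three rules. In the first two the derived systems have fewer states than $\G$, so their values of $\vp$ may always be bounded by $1$.

\medskip\noindent
\textbf{[Split]}
Given $s\in L(v)$, let $\G^-=\G-\{s\}$ and $\G^+=\G-(N(s)\cup L(v))$. Their costs satisfy $c^-=\rho(\{s\})$ and $c^+\le\rho(N(s))/w(v)$. A labeling either omits $s$ or contains it, so Proposition~\ref{prop:del} gives
\begin{equation}\label{split}
\vp(\G)\le c^-\vp(\G^-)+c^+\vp(\G^+).
\end{equation}
The second term bounds the share of the sets having a labeling that contains $s$.

\medskip\noindent
\textbf{[Neighborhood]}
Given a state $s$, write $t_0=s$ and $N(s)=\{t_1,\dots,t_d\}$, and let $u_i$ be the vertex of $t_i$. We use this rule only when $u_0,\dots,u_d$ are distinct. Put
\[D_i=N(t_i)\cup\{t_h:h<i\}\qquad\text{and}\qquad \G_i=\G-(D_i\cup L(u_i)).\]
By \eqref{rho}, the cost $c_i$ of $\G_i$ is at most $\rho(D_i)/w(u_i)$. We claim that
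\begin{equation}\label{nbhd}
\vp(\G)\le\sum_{i=0}^dc_i\,\vp(\G_i).
\end{equation}
Indeed, let $\lambda$ be a labeling of $S\in\cM(\G)$. If $\lambda$ misses $N(s)$, then $(\lambda\sm L(u_0))\cup\{s\}$ is a labeling of $S\cup\{u_0\}$, and this set equals $S$ by maximality. So some labeling of $S$ contains one of the $t_i$. Take the least such $i$ and apply Proposition~\ref{prop:del}(b).

\medskip\noindent
\textbf{[Membership]}
Let $U\subseteq V$ be nonempty. By Corollary~\ref{cor:elim}, the sets $S\in\cM(\G)$ with a prescribed value of $S\cap U$ have share at most $\prod_{v\in U}w(v)^{-1}$.

\medskip
The costs in these rules will sometimes add up to slightly more than $1$. We then recover the excess by finding one of the following configurations in a derived system.

\begin{lem}\label{lem:save}
Let $\G$ be admissible.
\begin{enumerate}
\item[(a)] If some state $s$ has $d(s)\le1$, then $\vp(\G)\le.935$.
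\item[(b)] If some fixed state has at least two fixed neighbors, then $\vp(\G)\le.955$. If it has at least three, then $\vp(\G)\le.899$.
\item[(c)] Suppose $u$ is free and neither of its states has a fixed neighbor. Then $\vp(\G)\le xy$ if $k(u)\le1$, and $\vp(\G)\le.728$ if $k(u)=2$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Apply \textbf{[Neighborhood]} at $s$. If $d(s)=0$, it gives $\vp(\G)\le y$. If $d(s)=1$, then $c_0+c_1$ is at most $2y^2$, $xy+xy^2$ or $2x^2y$, according as two, one or none of $t_0,t_1$ are fixed. Each of these is less than $.935$.

(b) Let $s$ be the state in question. If it has at least three fixed neighbors, \textbf{[Split]} gives $\vp(\G)\le y+y^4<.899$. If it has two fixed neighbors and a free one, \textbf{[Split]} gives $\vp(\G)\le y+xy^3<.955$.

So suppose $N(s)=\{t_1,t_2\}$, with both states fixed. By (a) we may assume $d(t_1),d(t_2)\ge2$. Apply \textbf{[Neighborhood]} at $s$. If $t_1\sim t_2$, each cost is at most $y^3$, and $3y^3<.955$. Otherwise each of $t_1,t_2$ has a neighbor outside $\{s,t_1,t_2\}$, and
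\[c_0+c_1+c_2\le y^3+xy^2+xy^3<.955.\]

(c) Let $L(u)=\{t,\bar t\}$. If $S\in\cM(\G)$ omits $u$, then each labeling of $S$ meets both $N(t)$ and $N(\bar t)=\{\bar z:z\in N(t)\}$. This is impossible if $k(u)\le1$. In that case every member of $\cM(\G)$ contains $u$, and \textbf{[Membership]} gives $\vp(\G)\le xy$.

Now let $N(t)=\{z_1,z_2\}$. If $z_1,z_2$ are the two states of one vertex $u'$, then every member of $\cM(\G)$ contains exactly one of $u,u'$, so $\vp(\G)\le2x^2y^2<.728$. If they belong to distinct vertices $u_1,u_2$, then $N(t)\cap N(\bar t)=\emptyset$, so a member of $\cM(\G)$ omitting $u$ contains both $u_1$ and $u_2$. Here \textbf{[Membership]} gives $\vp(\G)\le xy+x^3y^3<.728$.
\end{proof}

\section{Proof of Lemma \ref{lem:1}}\label{sec:1}

From now on $\G$ is critical. In particular it has at least one vertex and $\vp(\G)>1$, so part (a) follows from Lemma~\ref{lem:save}(a).

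For (b), let $v$ be fixed, with state $s$. By \eqref{split} we have $y+y\rho(N(s))>1$, that is,
\[\rho(N(s))>a-1=7/15>.466.\]
Each of $y^2$, $x^2y$ and $x^4$ is smaller than this. Since $d(s)\ge2$, the type of $s$ must be $(1,1)$, $(0,2)$ or $(0,3)$.

Suppose $N(s)$ contains both states of a vertex $u$. If $d(s)=2$, then every member of $\cM(\G)$ contains exactly one of $u,v$, and \textbf{[Membership]} gives $\vp(\G)\le2xy^2<1$. If $d(s)=3$, then in \textbf{[Split]} the system $\G^+$ loses $v$, $u$ and a state of one more free vertex, so
\[\vp(\G)\le y+x^2y^2<.991.\]
Both cases are impossible, and (b) follows.

For (c), let $s$ be free. Now \eqref{split} gives $x+\rho(N(s))/b>1$, that is,
\[\rho(N(s))>b-a=1/3.\]
Both $y^3$ and $x^2y^2$ are less than $1/3$, which proves (c).

For (d), suppose every vertex is free, and pick a vertex $v$ and $s\in L(v)$. By \eqref{sym}, if $\lambda$ is a labeling of $S$ then so is $\{\bar t:t\in\lambda\}$. Hence each $S\in\cM(\G)$ either omits $v$ or has a labeling containing $s$. The sets of the first kind have share at most $xy$. Since $d(s)\ge 2$, those of the second kind have share at most $x^3y$. But $xy+x^3y<1$. \qed

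\section{Proof of Lemma \ref{lem:2}}\label{sec:2}

Suppose $v$ is a fixed vertex whose state $s$ has $N(s)=\{t_1,t_2\}$. By Lemma~\ref{lem:1}(b) we may apply \textbf{[Neighborhood]} at $s$, and we use its notation $u_i,D_i,\G_i,c_i$. In each case we will find that $\vp(\G)<1$, a contradiction.

\subsection{Type $(1,1)$}

Let $t_1$ be fixed and $t_2$ free. Using $d(t_1)\ge2$, we have
\[c_0\le xy^2,\qquad c_1\le xy^2,\qquad c_2\le xy^3.\]
If $t_2$ has a neighbor outside $\{s,t_1\}$, the last bound improves to $x^2y^3$, and
\[\vp(\G)\le2xy^2+x^2y^3<.969.\]

Otherwise $N(t_2)=\{s,t_1\}$, and Lemma~\ref{lem:1}(b) forces $N(t_1)=\{s,t_2\}$. Thus $\G_0=\G_1=\G-\{s,t_1,t_2\}$. Since $k(u_2)=0$, all neighbors of $\bar t_2$ are fixed. There are at least two of them, and none is $s$ or $t_1$. So in $\G_0$ the state $\bar t_2$ is fixed and has at least two fixed neighbors. Lemma~\ref{lem:save}(b) and \eqref{nbhd} now give
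\[\vp(\G)\le2(.955)xy^2+xy^3<.982.\]

\subsection{Type $(0,2)$}

Here $c_0\le x^2y$. For $i\in\{1,2\}$, the set $D_i$ contains $s$ and at least $d(t_i)-1$ other states, so
\begin{equation}\label{ci}
c_i\le x^2y^2,\qquad\text{and}\qquad c_i\le x^3y^2\ \text{ if } d(t_i)\ge3.
\end{equation}

\medskip\noindent
\emph{Case 1: $t_1\not\sim t_2$.}
Number the two states so that $d(t_1)\ge d(t_2)$. The set $D_2$ contains $s$, $t_1$ and a further neighbor of $t_2$, so $c_2\le x^3y^2$. We claim that
\[c_1\vp(\G_1)\le.935\,x^2y^2.\]
If $d(t_1)\ge3$, this follows from \eqref{ci}, as $x<.935$. If not, then $d(t_2)=2$. The state $t_2$ survives in $\G_1$ but loses its neighbor $s$, so the claim follows from Lemma~\ref{lem:save}(a). Therefore
\[\vp(\G)\le x^2y+.935\,x^2y^2+x^3y^2<.993.\]

\medskip\noindent
\emph{Case 2: $t_1\sim t_2$.}
If $d(t_1),d(t_2)\ge3$, then $\vp(\G)\le x^2y+2x^3y^2<.956$. So we may assume $N(t_1)=\{s,t_2\}$. Then $k(u_1)=1$, and \eqref{sym} gives
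\[N(\bar t_1)=\{\bar t_2\}\cup F,\]
where $F$ is a set of fixed states with $s\notin F$. By parts (a) and (c) of Lemma~\ref{lem:1}, $|F|$ is $1$ or $2$.

Suppose first that $|F|=2$. In $\G_0$ both $u_1$ and $u_2$ are fixed, so $\bar t_1$ is a fixed state with three fixed neighbors, and $\vp(\G_0)\le.899$ by Lemma~\ref{lem:save}(b). If $d(t_2)\ge3$, it follows that
\[\vp(\G)\le.899\,x^2y+x^2y^2+x^3y^2<.968.\]
If $d(t_2)=2$, then $k(u_2)=1$ as well. In $\G_1$ the state $\bar t_2$ is fixed, and its only free neighbor, $\bar t_1$, has been deleted. Whatever the number of its remaining neighbors, part (a) or (b) of Lemma~\ref{lem:save} gives $\vp(\G_1)\le.955$. The same argument applies to $\bar t_1$ in $\G_2$. Hence
\[\vp(\G)\le.899\,x^2y+2(.955)x^2y^2<.997.\]

Suppose finally that $F=\{s'\}$, and let $v'$ be the vertex of $s'$. Here we count by membership, so as not to distinguish the labelings of $\{u_1,u_2\}$. The members of $\cM(\G)$ containing $v$ have share at most $x^2y$. Consider $S\in\cM(\G)$ with $v\notin S$. Every labeling of $S$ contains $t_1$ or $t_2$, so $S$ meets $\{u_1,u_2\}$. Moreover,
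\begin{equation}\label{one}
\text{if $S$ contains exactly one of $u_1,u_2$, then $v'\in S$.}
\end{equation}
To see this, suppose $v'\notin S$. If $u_1\in S$ and $u_2\notin S$, we may relabel $u_1$ with $\bar t_1$, obtaining a labeling of $S$ that contains neither $t_1$ nor $t_2$. If $u_2\in S$ and $u_1\notin S$, then a labeling of $S$ contains $t_2$ and hence misses $N(\bar t_1)=\{\bar t_2,s'\}$, so $S\cup\{u_1\}$ is feasible. Either conclusion is a contradiction, which proves \eqref{one}.

By \textbf{[Membership]}, the sets omitting $v$ and containing both $u_1$ and $u_2$ have share at most $x^2y^3$. Each of the two possibilities in \eqref{one} prescribes $S\cap\{v,v',u_1,u_2\}$, and so has share at most $x^2y^4$. Thus
\[\vp(\G)\le x^2y+x^2y^3+2x^2y^4<.951,\]
and the proof is complete. \qed

\section{Proof of Lemma \ref{lem:3}}\label{sec:3}

By Lemmas~\ref{lem:1} and \ref{lem:2}, every fixed state of $\G$ has type $(0,3)$. The main point is that
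\begin{equation}\label{k3}
k(u)\ge3\quad\text{for every free vertex }u.
\end{equation}
Given \eqref{k3}, suppose $s$ is a fixed state, and apply \textbf{[Neighborhood]} at $s$. Then $c_0\le x^3y$. For $i=1,2,3$, the set $D_i$ contains $s$ and at least three free states, so $c_i\le x^4y^2$. Hence
\[\vp(\G)\le x^3y+3x^4y^2<.984,\]
and this contradiction proves the lemma.

\begin{proof}[Proof of \eqref{k3}]
The idea is to strip away the fixed vertices around $u$. Each removal loses a little, but the saving at the end will cover the losses.

Let $s_1,\dots,s_m$ be distinct fixed states, and put $\G^{(i)}=\G-\{s_1,\dots,s_i\}$. These deletions leave all free vertices intact, so $s_{i+1}$ still has type $(0,3)$ in $\G^{(i)}$. Applying \eqref{split} in $\G^{(i)}$ at $s_{i+1}$, we get
\[\vp(\G^{(i)})\le g\big(\vp(\G^{(i+1)})\big),\qquad\text{where }g(z)=x^3y+yz.\]
The function $g$ is increasing, and
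\[g(.728)<.866,\qquad g(.866)<.960,\]
\[g(xy)<.749,\qquad g(.749)<.880,\qquad g(.880)<.970.\]
Since $\vp(\G)>1$, every set $X$ of fixed states therefore satisfies
\begin{align}
\vp(\G-X)&>.728&&\text{if }|X|\le2,\label{p2}\\
\vp(\G-X)&>xy&&\text{if }|X|\le3.\label{p3}
\end{align}

Now suppose $u$ is free, with $L(u)=\{t,\bar t\}$ and $k(u)\le2$. Let $X$ be the set of fixed states in $N(t)\cup N(\bar t)$.

If $k(u)=2$, then $|X|\le2$ by Lemma~\ref{lem:1}(c). Lemma~\ref{lem:save}(c) gives $\vp(\G-X)\le.728$, contrary to \eqref{p2}.

If $k(u)=1$ and $|X|\le3$, then Lemma~\ref{lem:save}(c) gives $\vp(\G-X)\le xy$, contrary to \eqref{p3}.

If $k(u)=1$ and $|X|\ge4$, then $t$ and $\bar t$ both have type $(2,1)$, by Lemma~\ref{lem:1}(c). Each member of $\cM(\G)$ omits $u$, or has a labeling containing $t$, or has one containing $\bar t$. Adding the three shares gives
\[\vp(\G)\le xy+2x^2y^3<.977,\]
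which is impossible.

If $k(u)=0$, then $N(t)$ consists of at most two states, all fixed. In $\G-N(t)$ the state $t$ has no conflicts, so every maximal feasible set of that system contains $u$. By \textbf{[Membership]}, $\vp(\G-N(t))\le xy$, again contrary to \eqref{p3}.
\end{proof}

\begin{remark}
The proof is algorithmic. Apart from the induction hypothesis, each case above uses only the fact that the earlier cases do not apply. So for any nonempty system $\G$, the first applicable case produces, in polynomial time, a bounded number of systems with fewer states and total weight at most $W(\G)$. Every member of $\cM(\G)$ arises from a maximal feasible set of one of these by adding a known set of vertices. Starting from an $n$-vertex graph, the resulting recursion tree has depth at most $2n$ and at most $(9/5)^n$ leaves, each giving one candidate set. After discarding non-maximal and repeated candidates, we obtain a deterministic listing of all maximal induced bipartite subgraphs in time $(9/5)^nn^{O(1)}$.
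\end{remark}

\end{document}
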